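\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\begin{center}
{\Large\bf Short proofs of the Beck-type identities\\[3pt]
accompanying the theorems of Euler and Glaisher}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Beck conjectured two identities comparing the numbers of parts on the two
sides of Euler's partition theorem. Andrews proved them, and Yang extended
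them to Glaisher's theorem. We derive both of Yang's extensions from
inclusion--exclusion over a single set of pairs. The first reduces to the
observation that cutting one part into $k$ pieces adds $k-1$ to the length.
The argument uses no generating function, no base-$k$ expansion, and not even
Glaisher's theorem. We also shorten Yang's proof of a third conjecture of
Beck, on gap-free partitions, to one recurrence.
\end{abstract}

\section{Introduction}

We regard a \emph{partition} $\lambda$ as a finite, possibly empty, multiset
of positive integers, called its \emph{parts}. Their sum is the \emph{weight}
$|\lambda|$, and $\lambda\vdash n$ means $|\lambda|=n$. We write
$m_i(\lambda)$ for the multiplicity of $i$, $\ell(\lambda)$ for the number of
parts, $\bar\ell(\lambda)$ for the number of different part sizes, and
$s(\lambda)$ for the smallest part. The $j$th largest part $\lambda'_j$ of
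the \emph{conjugate} $\lambda'$ counts the parts of $\lambda$ that are at
least $j$.

For $k\ge1$, let $\cO_k(n)$ consist of the partitions of $n$ that contain no
multiple of $k$, and let $\cD_k(n)$ consist of those whose multiplicities are
all below $k$. The following result is due to Euler for $k=2$ and to
Glaisher \cite{Glaisher} in general. We quote it only as background.

\begin{thm}[Glaisher's theorem]\label{glaisher}
For $k\ge1$ and $n\ge0$, we have $|\cO_k(n)|=|\cD_k(n)|$.
\end{thm}

More generally, let $\cO_{j,k}(n)$ be the set of partitions of $n$ with
exactly $j$ part sizes divisible by $k$, and $\cD_{j,k}(n)$ the set of those
with exactly $j$ part sizes of multiplicity at least $k$. Franklin
\cite{Franklin} showed that these two sets are equinumerous as well.

In 2017 Beck \cite{OEIS} made three conjectures. The first interprets the
excess of parts in $\cO_2(n)$ over $\cD_2(n)$, and Andrews \cite{Andrews}
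proved it by differentiating generating functions. Its extension to all $k$
is the main theorem of Yang's paper and our main subject.

\begin{thm}[{\cite[Theorem 1.5]{Yang}}]\label{first}
For $k\ge2$ and $n\ge0$,
\[
\sum_{\lambda\in\cO_k(n)}\ell(\lambda)-\sum_{\lambda\in\cD_k(n)}\ell(\lambda)
=(k-1)\,|\cO_{1,k}(n)|.
\]
\end{thm}

The second conjecture counts part sizes instead of parts. It too was settled
by Andrews and extended from $k=2$ by Yang. Let $\cT_k(n)$ consist of the
members of $\cD_{1,k}(n)$ in which the one multiplicity that reaches $k$ lies
strictly between $k$ and $2k$.

\begin{thm}[{\cite[Theorem 1.7]{Yang}}]\label{second}
For $k\ge1$ and $n\ge0$,
\[
\sum_{\lambda\in\cD_k(n)}\bar\ell(\lambda)-\sum_{\lambda\in\cO_k(n)}\bar\ell(\lambda)
=|\cT_k(n)|.
\]
\end{thm}

The earlier proofs known to us are of three kinds. Yang follows the parts
through Glaisher's bijection, expresses the change through base-$k$
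expansions, and divides $\cO_{1,k}(n)$ and $\cT_k(n)$ into classes of the
matching sizes. Ballantine and Bielak \cite{BB}, Pathak \cite{Pathak},
Ballantine and Welch \cite{BWpairs} and, for $n$-color partitions, Ballantine
and Tauraso \cite{BT} also work with these expansions. A second approach, due
to Ballantine and Welch \cite{BWmod}, removes a rectangle from the partition
and applies a bijection of Xiong and Keith to the remainder; Theorem
\ref{first} then comes from summing a refinement over residue classes. The
third and shortest approach \cite{Andrews,FT,BWpairs,BWmod,BT} differentiates
two infinite products, extracts a common factor by Glaisher's theorem, and
combines the remaining Lambert series.

Each of these proofs first identifies the two sides of Glaisher's theorem and
then computes how the lengths differ. We express both sides as signed sums
over the same finite set, where the lengths can be compared term by term.
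Theorem \ref{first} then follows by one subtraction, and the only input is the
expansion of $(1-1)^a$. The sieve itself is the classical
inclusion--exclusion proof of Theorem \ref{glaisher}; see Cohen \cite{Cohen},
Remmel \cite{Remmel} and Wilf \cite{Wilf}. Our contribution is to insert the
weights $\ell$ and $\bar\ell$ into it. The result is a signed count rather
than an explicit bijection.

The third conjecture concerns \emph{gap-free} partitions, whose part sizes
form an interval of integers. Chern proved it with $q$-series, and Yang
\cite[Section 5]{Yang} proved it combinatorially.

\begin{thm}[{\cite[Theorem 1.2]{Chern}}]\label{third}
For $n\ge1$, the number of gap-free partitions of $n$ equals the sum of
$s(\lambda)$ over the partitions $\lambda$ of $n$ into an odd number of
distinct parts.
\end{thm}

Section \ref{secsieve} sets up the sieve. Theorems \ref{first} and
\ref{second} are proved in Sections \ref{secfirst} and \ref{secsecond}.
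Section \ref{secthird}, which is independent of the others, proves Theorem
\ref{third} and its companion for an even number of parts by streamlining
Yang's argument.

\section{The sieve}\label{secsieve}

Let $[P]$ be $1$ if the statement $P$ holds and $0$ otherwise. For a finite
set $A$ and any $i\in A$,
\begin{align}
\sum_{S\subseteq A}(-1)^{|S|}&=[A=\emptyset],\label{none}\\
\sum_{S:\ i\in S\subseteq A}(-1)^{|S|-1}&=[A=\{i\}],\label{only}\\
\sum_{S\subseteq A}(-1)^{|S|-1}|S|&=[\,|A|=1\,].\label{one}
\end{align}
Here \eqref{none} is the expansion of $(1-1)^{|A|}$, \eqref{only} is
\eqref{none} for $A\setminus\{i\}$, and \eqref{one} is the sum of
\eqref{only} over $i\in A$.

Fix $k\ge1$ and $n\ge0$. Let $\cX$ be the finite set of pairs $(\nu,S)$, with
$\nu$ an arbitrary partition and $S$ a set of positive integers, such that
\[
|\nu|+k\sum_{i\in S}i=n.
\]
Such a pair gives a partition of $n$ in two ways:
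\begin{align*}
\alpha(\nu,S)&:\quad\text{adjoin to $\nu$ one part $ki$ for each $i\in S$;}\\
\beta(\nu,S)&:\quad\text{adjoin to $\nu$ exactly $k$ parts $i$ for each $i\in S$.}
\end{align*}
For $\lambda\vdash n$, put
\[
A(\lambda)=\{i: m_{ki}(\lambda)\ge1\},\qquad
B(\lambda)=\{i: m_i(\lambda)\ge k\}.
\]
The pairs with $\alpha(\nu,S)=\lambda$ correspond one-to-one to the subsets
$S\subseteq A(\lambda)$: these are the sets for which the adjoined parts can
be deleted from $\lambda$, and $\nu$ must be what remains. For the same
reason, the pairs with $\beta(\nu,S)=\lambda$ correspond one-to-one to the
subsets $S\subseteq B(\lambda)$.

\section{Proof of Theorem \ref{first}}\label{secfirst}

\begin{proof}[Proof of Theorem \ref{first}]
We have
\begin{align}
\sum_{(\nu,S)\in\cX}(-1)^{|S|}\bigl(\ell(\nu)+|S|\bigr)
 &=\sum_{\lambda\vdash n}\ell(\lambda)\sum_{S\subseteq A(\lambda)}(-1)^{|S|}
  =\sum_{\lambda\in\cO_k(n)}\ell(\lambda),\label{eqO}\\
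\sum_{(\nu,S)\in\cX}(-1)^{|S|}\bigl(\ell(\nu)+k|S|\bigr)
 &=\sum_{\lambda\vdash n}\ell(\lambda)\sum_{S\subseteq B(\lambda)}(-1)^{|S|}
  =\sum_{\lambda\in\cD_k(n)}\ell(\lambda),\label{eqD}\\
\sum_{(\nu,S)\in\cX}(-1)^{|S|-1}|S|
 &=\sum_{\lambda\vdash n}\ \sum_{S\subseteq A(\lambda)}(-1)^{|S|-1}|S|
  =|\cO_{1,k}(n)|.\label{eqO1}
\end{align}
In \eqref{eqO} and \eqref{eqO1} the pairs are grouped by
$\lambda=\alpha(\nu,S)$, which has $\ell(\nu)+|S|$ parts. In \eqref{eqD} they
are grouped by $\lambda=\beta(\nu,S)$, which has $\ell(\nu)+k|S|$ parts. The
inner sums are given by \eqref{none} and \eqref{one}. On the left,
\eqref{eqO} minus \eqref{eqD} equals $k-1$ times \eqref{eqO1}, term by term.
\end{proof}

\begin{example}
Table \ref{tab} treats $k=3$ and $n=9$; each row collects the pairs with a
given $S$. The signed totals say that $\cO_3(9)$ contains $74$ parts in all,
that $\cD_3(9)$ contains $48$, and that $|\cO_{1,3}(9)|=13$. Indeed
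$74-48=2\cdot13$.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
$S$ & $(-1)^{|S|}$ & $|\nu|$ & number of $\nu$ &
$\sum_\nu\ell(\alpha(\nu,S))$ & $\sum_\nu\ell(\beta(\nu,S))$ & $\sum_\nu|S|$\\
\midrule
$\emptyset$ & $+$ & 9 & 30 & 128 & 128 & 0\\
$\{1\}$     & $-$ & 6 & 11 & 46  & 68  & 11\\
$\{2\}$     & $-$ & 3 & 3  & 9   & 15  & 3\\
$\{3\}$     & $-$ & 0 & 1  & 1   & 3   & 1\\
$\{1,2\}$   & $+$ & 0 & 1  & 2   & 6   & 2\\
\midrule
\multicolumn{4}{c}{signed total} & 74 & 48 & $-13$\\
\bottomrule
\end{tabular}
\caption{The sieve for $k=3$ and $n=9$}\label{tab}
\end{table}

\begin{remark}
The same three lines prove the companion to Franklin's theorem found by
Ballantine and Welch \cite{BWfranklin}. Replace $(-1)^{|S|}$ by
$(x-1)^{|S|}$. For $|A|=a$, the binomial theorem gives
$\sum_{S\subseteq A}(x-1)^{|S|}=x^a$ and
$\sum_{S\subseteq A}|S|(x-1)^{|S|}=a(x^a-x^{a-1})$. The subtraction now reads
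\[
\sum_{\lambda\vdash n}\ell(\lambda)\bigl(x^{|A(\lambda)|}-x^{|B(\lambda)|}\bigr)
=(k-1)\sum_{a\ge1}a\,|\cO_{a,k}(n)|\,(x^{a-1}-x^a),
\]
and comparing coefficients of $x^j$ yields
\[
\sum_{\lambda\in\cO_{j,k}(n)}\ell(\lambda)-\sum_{\lambda\in\cD_{j,k}(n)}\ell(\lambda)
=(k-1)\bigl((j+1)|\cO_{j+1,k}(n)|-j\,|\cO_{j,k}(n)|\bigr).
\]
\end{remark}

\section{Proof of Theorem \ref{second}}\label{secsecond}

We use the same sieve with $\bar\ell$ in place of $\ell$.

\begin{proof}[Proof of Theorem \ref{second}]
Each $i\in S$ contributes a new part size unless that size already occurs in
$\nu$. Hence
\begin{align*}
\bar\ell(\alpha(\nu,S))&=\bar\ell(\nu)+|S|-\sum_{i\in S}[m_{ki}(\nu)\ge1],\\
\bar\ell(\beta(\nu,S))&=\bar\ell(\nu)+|S|-\sum_{i\in S}[m_{i}(\nu)\ge1].
\end{align*}
Let $\Delta$ denote the left side of the theorem. Grouping the pairs as in
\eqref{eqO} and \eqref{eqD} gives
\begin{align*}
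\Delta&=\sum_{(\nu,S)\in\cX}(-1)^{|S|}
 \bigl(\bar\ell(\beta(\nu,S))-\bar\ell(\alpha(\nu,S))\bigr)\\
&=\sum_{(\nu,S)\in\cX}(-1)^{|S|-1}\sum_{i\in S}
 \bigl([m_i(\nu)\ge1]-[m_{ki}(\nu)\ge1]\bigr).
\end{align*}
For fixed $S$ and $i$, the partition $\nu$ runs over all partitions of a
fixed integer. Among these, exchanging one part $ki$ for $k$ parts $i$ is a
bijection from those with $m_{ki}\ge1$ to those with $m_i\ge k$. So we may
replace $[m_{ki}(\nu)\ge1]$ by $[m_i(\nu)\ge k]$, and obtain
\begin{equation}\label{eqT}
\Delta=\sum_{(\nu,S)\in\cX}(-1)^{|S|-1}\sum_{i\in S}[\,0<m_i(\nu)<k\,].
\end{equation}
Now group by $\lambda=\beta(\nu,S)$. Since $m_i(\lambda)=m_i(\nu)+k$ for
$i\in S$,
\[
\Delta=\sum_{\lambda\vdash n}\ \sum_{i:\ k<m_i(\lambda)<2k}\
\sum_{S:\ i\in S\subseteq B(\lambda)}(-1)^{|S|-1}.
\]
By \eqref{only}, the innermost sum is $[B(\lambda)=\{i\}]$. Thus $\lambda$
contributes $1$ if it belongs to $\cT_k(n)$ and $0$ otherwise.
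\end{proof}

\begin{example}
For $k=3$ and $n=12$, the sets $S=\{1\},\{2\},\{3\},\{1,2\}$ contribute
$11,4,1,-2$ to \eqref{eqT}, and all other sets contribute $0$. Hence
$|\cT_3(12)|=14$.
\end{example}

\section{Proof of Theorem \ref{third}}\label{secthird}

For $r\ge1$, let $\cH_r(n)$ be the set of gap-free partitions of $n$ with $r$
or $r+1$ part sizes, and let $\cQ_r(n)$ be the set of partitions of $n$ into
exactly $r$ distinct parts. Both sets are empty for $n\le0$.

The next lemma is implicit in \cite[Section 5]{Yang}. The move in its proof,
lowering one largest part by $r$, has the same effect as Yang's operator
$\xi_r^-$, and a similar move was used by Bressoud and Subbarao \cite{BS}.
Using it in a recurrence spares us from following its iterates.

\begin{lem}\label{refined}
For $r\ge1$ and all $n$, we have
$|\cH_r(n)|=\sum_{\lambda\in\cQ_r(n)}s(\lambda)$.
\end{lem}

\begin{proof}
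Both sides vanish for $n\le0$, so it is enough to show that both satisfy
\[
f(n)=f(n-r)+|\cQ_r(n)|.
\]
Lowering every part by $1$ maps the members of $\cQ_r(n)$ with $s(\lambda)>1$
bijectively onto $\cQ_r(n-r)$. Therefore
$\sum_{\lambda\in\cQ_r(n)}(s(\lambda)-1)=\sum_{\mu\in\cQ_r(n-r)}s(\mu)$,
which is the recurrence for the right side.

On the left side, the members of $\cH_r(n)$ with largest part at most $r$ are
the partitions of $n$ whose part sizes are exactly $1,\dots,r$. Since
$\lambda'_j-\lambda'_{j+1}=m_j(\lambda)$, conjugation matches them with
$\cQ_r(n)$. Every other member has largest part $a+r$ for some $a\ge1$.
Consider the partitions $\rho$ of $n-a-r$ whose parts lie between $a$ and
$a+r$ inclusive and include every integer strictly between them. Adjoining
$a+r$ to these $\rho$ gives exactly the members of $\cH_r(n)$ with largest
part $a+r$. Adjoining $a$ instead gives exactly the members of $\cH_r(n-r)$
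with smallest part $a$. Summing over $a\ge1$ proves the recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Each gap-free partition of $n\ge1$ lies in exactly one of
$\cH_1(n),\cH_3(n),\cH_5(n),\dots$. Now sum Lemma \ref{refined} over odd $r$.
\end{proof}

\begin{example}
The seven members of $\cQ_3(12)$ have smallest parts $3,2,2,1,1,1,1$, with
sum $11$. The recurrence gives
$|\cH_3(12)|=|\cQ_3(12)|+|\cQ_3(9)|+|\cQ_3(6)|=7+3+1=11$.
\end{example}

\begin{remark}
Summing Lemma \ref{refined} over even $r$ gives Yang's companion result: the
smallest parts of the partitions of $n\ge1$ into an even number of distinct
parts add up to the number of gap-free partitions of $n$ with at least two
part sizes. The partitions with one part size correspond to the divisors of
$n$. Hence the odd sum exceeds the even sum by the number of divisors of $n$,
which is the identity treated in \cite{BS,FFW}.
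\end{remark}

\end{document}
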